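# Nonlinear Stability and Asymptotic State of Uniform Shear Flow

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermostatted uniform shear flow is linearly unstable at long wavelengths, and simulations show that the instability ends in a standing wave. Here the nonlinear problem is solved for planar perturbations of the Navier-Stokes equations at weak shear, for a general equation of state. Below an explicit critical system size the flow is nonlinearly stable. At every fixed multiple of this size larger than one, we prove that an exponentially stable standing wave exists and attracts generic perturbations of comparable amplitude. It consists of two counterpropagating sound waves whose profile is an orbit of the Toda oscillator, and it has exactly the symmetries found in the simulations. Finally, a thermostat that also acts on the mean flow is shown to remove the instability under explicit conditions. This offers an explanation for a reported conflict between hydrodynamics and molecular dynamics.

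## I. Introduction

In uniform shear flow the velocity is $U_x=ay$, while the density and temperature are constant. The state is driven by Lees-Edwards boundary conditions [1] and kept stationary by a thermostat. Lee, Dufty, Montanero, Santos, and Lutsko found that it is linearly unstable to long wavelength perturbations along $y$ [2,3]. Montanero *et al.* [4] followed the instability by Monte Carlo simulation of a kinetic model. At fixed average temperature they observed a standing wave with two striking invariance properties, and they left its theoretical description open. The later work known to us does not supply one. It includes the linear analysis of granular gases [5] and stability theorems for the sheared Boltzmann equation without a thermostat [6]. Hoover and Hoover [7] raised a further problem: molecular dynamics of soft disks is stable well inside the region where the linear theory predicts growth.

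The aim of this paper is to determine the asymptotic state and to prove that it is reached. We take the shear rate $a$ and the wavevector $k=2\pi/L$ of the system to be small, with $a/k$ arbitrary. The analysis is therefore not confined to the neighborhood of threshold.

Several ingredients are borrowed. Amplification of sound by heat release is the isentropic instability of Field [8], and saturation by steepening is familiar from Burgers-type models [9]. The resonance analysis follows Majda and Rosales [10], and averaging over fast waves follows Refs. [11,12]. The Burgers equation with linear gain has been studied by Burgers and by Goodman [13], and monotonicity of periods by Chicone [14]. We prove the properties of this scalar equation that we need, without claiming priority for them. What is new is the reduction of sheared hydrodynamics to this equation, and the resulting statements, valid for all times, about the full Navier-Stokes system.

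In the next section the equations are written in a mass coordinate and the result is stated. The amplitude equations for the sound waves are derived in section III, and their long time behavior is determined in section IV. Section V carries these conclusions over to the Navier-Stokes equations. The results are compared with the simulations of Ref. [4] in section VI. Other thermostats, and the problem of Ref. [7], are considered in the Appendix.

## II. Navier-Stokes Analysis

Consider fields depending only on $y$ and $t$, with $U_z=0$. Let $m$ be the mass coordinate, $dm=\rho\,dy-\rho U_y\,dt$, and put $v=1/\rho$, $u=U_y$. The Navier-Stokes equations are

$$
v_t=u_m,\qquad u_t+p_m=(\mu u_m/v)_m,\qquad \partial_tU_x=(h\,\partial_mU_x)_m, \tag{2.1}
$$

$$
C_vT_t+Tp_Tu_m=(\kappa T_m/v)_m+\mu u_m^2/v+h(\partial_mU_x)^2-\Lambda(t)g . \tag{2.2}
$$

Here $\eta$ is the shear viscosity, $h=\eta/v$, $\mu$ is the longitudinal viscosity, and $\kappa$ is the thermal conductivity. Subscripts $m,t,v,T$ denote derivatives, except in the specific heats. The pressure, $C_v$, the transport coefficients, and $g$ are smooth functions of $(v,T)$, with $p_v<0$ and $C_v,\eta,\mu,\kappa,g>0$.

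The last term of (2.2) is the thermostat. A drag on each particle relative to the local flow gives $g=T$. The multiplier $\Lambda(t)$ keeps $\langle T\rangle=T_s$ fixed, where brackets denote the mass average.

The boundary conditions require $v,u,T$, and $w=U_x-av_sm$ to be periodic in $m$, where $v_s=\langle v\rangle$. The averages of $v,u,w$ are conserved, and we choose the frame with $\langle u\rangle=\langle w\rangle=0$. A fluid layer is located at $y=v_sm+\xi$, with $\xi_m=v-v_s$ and $\langle\xi\rangle=0$. Thus $\delta U_x=U_x-ay=w-a\xi$. Uniform shear flow is $v=v_s$, $T=T_s$, $u=w=0$.

Let $c$ be the sound speed and $\gamma=C_p/C_v$. In the uniform state define

$$
\Gamma=\frac{vp_T}{C_v},\qquad
\beta=\frac{v^3}{2c^2}\Big(\frac{\partial^2p}{\partial v^2}\Big)_{\rm ad},\qquad
D=\frac1{2\rho}\Big[\mu+\frac{(\gamma-1)\kappa}{C_p}\Big],\qquad
\chi=-\Big(\frac{\partial\ln (h/g)}{\partial\ln v}\Big)_{\rm ad}, \tag{2.3}
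$$

where "ad" means at constant entropy. An asterisk denotes an isobaric logarithmic derivative, as in $h_*=(\partial\ln h/\partial\ln T)_p$. We assume

$$
\beta\neq0,\qquad g_*\ge|h_*| . \tag{2.4}
$$

For a dilute monatomic gas with $\eta\propto T^b$ and $g=T$, one has $\Gamma=2/3$, $\beta=4/3$, $\chi=(1+2b)/3$, $g_*=1$, and $h_*=b-1$. Hence (2.4) holds for $0\le b\le2$, which includes hard spheres and Maxwell molecules. The dimensionless parameters are

$$
\varepsilon=\frac{k\eta}{\rho c},\qquad \alpha=\frac{a}{kc},\qquad
r=\frac{\Gamma\chi\,\eta\,a^2}{2\rho c^2Dk^2}. \tag{2.5}
$$

We let $\varepsilon\to0$ at fixed $\alpha$, and hence at fixed $r$. For $\Gamma\chi>0$ we write $r=k_c^2/k^2$.

Now take $v_s,T_s,c$, and $1/k$ as units, so that $m$ has period $2\pi$. Measure the transport coefficients in units of $\eta(v_s,T_s)$ and $g$ in units of its uniform value. Then $p_v=-1/\gamma$ and $p_T\Gamma=C_v\Gamma^2=1-1/\gamma$ in the uniform state. Put

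$$
(v-1,\;u,\;T-1,\;w)=\varepsilon q,\qquad q=(V,U,\Theta,W),\qquad \tau=\varepsilon t .
$$

With $\Lambda$ frozen at its uniform value, (2.2) has the form $\Theta_\tau=-\varepsilon^{-1}\Gamma U_m+\mathcal Q$, where $\mathcal Q$ is regular at $\varepsilon=0$. The constraint on $\langle T\rangle$ replaces $\mathcal Q$ by $\mathcal Q-(g/C_v)\langle\mathcal Q\rangle/\langle g/C_v\rangle$. Taylor's formula then gives the exact equation

$$
q_\tau=\varepsilon^{-1}Aq_m+Bq_{mm}+Mq+N(q)+\varepsilon\mathcal R_\varepsilon(q). \tag{2.6}
$$

With $P=p_vV+p_T\Theta$, $G=Tp_T/C_v$, and $\delta h=h_vV+h_T\Theta$ (similarly $\delta g$, $\delta G$), the terms are

$$
\begin{aligned}
Aq&=(U,\,-P,\,-\Gamma U,\,0),\qquad B={\rm diag}(0,\,\mu,\,\kappa/C_v,\,1),\\
Mq&=\big(0,\;0,\;C_v^{-1}[2\alpha W_m+\alpha^2(\delta h-\delta g)],\;\alpha\,\delta h_m\big),\\
N(q)&=\big(0,\;-\tfrac12(p_{vv}V^2+2p_{vT}V\Theta+p_{TT}\Theta^2)_m,\;-\delta G\,U_m+\langle\delta G\,U_m\rangle,\;0\big).
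\end{aligned}\tag{2.7}
$$

Their coefficients are evaluated in the uniform state. The remainder has zero mean and no $V$ component. With $\tilde q=(U,\Theta,W)$, each of its terms is a smooth function of $\varepsilon$, $q$, and averages of such functions, multiplied by one of $1$, $q_m$, $q_m\tilde q_m$, $\tilde q_{mm}$, or by the average of one such product.

The phase space $H$ consists of periodic $H^1$ functions $q$ with zero mean. Its norm is $\|q\|^2=\langle q_m\cdot\Sigma q_m\rangle$, where $\Sigma={\rm diag}(1/\gamma,1,C_v,1)$ makes $\Sigma A$ symmetric. Equation (2.6) commutes with the translations $\mathcal T_sq(m)=q(m+s)$ and with the reflection $\mathcal Jq(m)=(V,-U,\Theta,-W)(-m)$.

For $r>1$, section IV shows that the Toda oscillator

$$
z''=r(1-e^z) \tag{2.8}
$$

has exactly one solution with minimal period $2\pi$ and a minimum at $m=0$. Put $F=z'$. Our result can now be stated.

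**Theorem.** *Assume (2.4) and fix $\alpha$.*

*(i) If $r<1$, then for each bounded set in $H$ and all sufficiently small $\varepsilon$, every solution starting in that set converges exponentially to uniform shear flow.*

*(ii) If $r>1$ and $\varepsilon$ is sufficiently small, uniform shear flow is unstable and there is a time periodic solution $q^\varepsilon$. In physical units its frequency is $\omega=kc[1+o(\varepsilon)]$. With $X_\pm=ky\mp\omega t$, and up to corrections $o(\varepsilon)$ in the scaled units,*

$$
\begin{aligned}
\delta U_y&=\frac{kD}{\beta}\,[F(X_+)+F(X_-)],\qquad
\delta U_x=\frac{aD}{\beta c}\,[z(X_+)-z(X_-)],\\
\frac{\delta\rho}{\rho}&=\frac{\delta T}{\Gamma T}=\frac{kD}{\beta c}\,[F(X_+)-F(X_-)].
\end{aligned}\tag{2.9}
$$

*Each of these fields $\delta Y$ satisfies exactly*

$$
\delta Y(y+L/2,\,t+\pi/\omega)=\delta Y(y,t),\qquad \delta Y(-y,t)=\pm\,\delta Y(y,t), \tag{2.10}
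$$

*with the minus sign for the velocities.*

*(iii) There are $\delta_0,C,\sigma>0$, independent of $\varepsilon$, with the following property. A solution starting at distance $\delta\le\delta_0$ from the space and time translates of $q^\varepsilon$ stays within $C\delta e^{-\sigma\tau}$ of one such translate for all $\tau\geq0$.*

*(iv) There is an open dense set $\mathcal O\subset H$, independent of $\varepsilon$, such that each of its points has a neighborhood from which all solutions converge to translates of $q^\varepsilon$ when $\varepsilon$ is sufficiently small. The set $\mathcal O$ contains every perturbation made of the fundamental harmonic alone for which $U+P\ne0$ and $U-P\neq0$.*

The last condition is met by initial data of the form used in Ref. [4].

The mechanism of the instability is visible in (2.2). Each layer retains its $U_x$ during an acoustic period, so compression raises the local shear rate. Extra heat is then released in phase with the pressure, and the sound wave grows.

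## III. Amplitude Equations

Introduce the sound amplitudes $R_\pm=(U\pm P)/2$ and the isobaric temperature perturbation $\theta=(\Theta+\Gamma V)/\gamma$. Then

$$
U=R_++R_-,\qquad V=-(R_+-R_-)+v_*\theta,\qquad \Theta=\Gamma(R_+-R_-)+\theta . \tag{3.1}
$$

The group $\mathcal A(t)=\exp(tA\partial_m)$ maps $R_\pm(m)$ to $R_\pm(m\mp t)$ and leaves $\theta,W$ unchanged. It is unitary on $H$ and has period $2\pi$. The amplitude equations are defined by averaging over this period,

$$
q_\tau=\frac1{2\pi}\int_0^{2\pi}dt\;\mathcal A(-t)\,(B\partial_m^2+M+N)\big(\mathcal A(t)q\big). \tag{3.2}
$$

Their validity is proved in section V.

The linear terms that survive are those coupling modes of equal speed. For $(V,U,\Theta)=(\mp1,1,\pm\Gamma)R_\pm$, they contribute $\nu\,\partial_m^2R_\pm+\frac12\Gamma\chi\alpha^2R_\pm$ to $\partial_\tau R_\pm$. Here $\nu=(\mu+\Gamma^2\kappa)/2$, and $\Gamma\chi\alpha^2/2\nu=r$.

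A quadratic term survives if the speeds $c_i\in\{0,\pm1\}$ and wavenumbers obey $c_1l_1+c_2l_2=c_3(l_1+l_2)$. All means vanish, so $l_1$, $l_2$, and $l_1+l_2$ are nonzero. The three speeds are therefore all equal or all different, which leaves four cases.

1. A sound wave acts on itself through $-\beta R_\pm\partial_mR_\pm$, because
$$p_{vv}-2\Gamma p_{vT}+\Gamma^2p_{TT}+p_T(\Gamma G_T-G_v)=(\partial^2p/\partial v^2)_{\rm ad}.$$
2. The modes of zero speed do not drive themselves, since they have $U=0$.
3. Opposite sound waves with $l_1=l_2$ could drive $\theta$. The source is proportional to $R_-\partial_mR_+-R_+\partial_mR_-$, which vanishes for $l_1=l_2$.
4. The Fourier components $\theta_{2l}$ and $R_{\mp,-l}$ drive $R_{\pm,l}$, with a coefficient proportional to $il$.

Put $f_\pm=(\beta/\nu)R_\pm$ and $\theta\star f=\sum_l\theta_{2l}f_{-l}e^{ilm}$. Equation (3.2) becomes

$$
\nu^{-1}\partial_\tau f_\pm+f_\pm\partial_mf_\pm=\partial_m^2f_\pm+rf_\pm+K_\pm\partial_m(\theta\star f_\mp), \tag{3.3}
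$$

$$
C_p\theta_\tau=\kappa\theta_{mm}+2\alpha W_m+\alpha^2(h_*-g_*)\theta,\qquad W_\tau=W_{mm}+\alpha h_*\theta_m . \tag{3.4}
$$

The values of the real constants $K_\pm$ are not needed.

Equations (3.4) are closed and linear. At wavenumber $l$ their matrix has trace and determinant

$$
-l^2-\frac{\kappa l^2+\alpha^2(g_*-h_*)}{C_p}<0,\qquad \frac{l^2[\kappa l^2+\alpha^2(g_*+h_*)]}{C_p}>0 . \tag{3.5}
$$

So $\theta$ and $W$ are smooth for $\tau>0$ and decay exponentially. This is the only use of the inequality in (2.4).

We denote the solution map of (3.3) and (3.4) by $S_0(\tau)$. It commutes with $\mathcal T_s$, $\mathcal J$, and $\mathcal A(t)$.

## IV. Saturation of the Sound Waves

In this section $\nu$ is absorbed into the time. We first show that all solutions approach steady states. Let $Z(\tau)$ be the larger of the maxima of $\partial_mf_\pm$. Zero mean implies $\langle|\partial_mf_\pm|\rangle\le2Z$, and hence $|\partial_m^2(\theta\star f_\pm)|\le2Z\|\theta_m\|_\infty$. Differentiating (3.3) and evaluating at the maximum gives

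$$
Z_\tau\le(r+C\|\theta_m\|_\infty)Z-Z^2 .
$$

Thus $Z$ and $f_\pm$ are bounded. By parabolic regularity, solutions are global, bounded sets have bounded orbits in $H$, and these orbits are precompact for $\tau\ge1$.

For $r<1$, the quantity $I=\langle f_+^2+f_-^2\rangle$ obeys $I_\tau\le-2(1-r-C\|\theta_m\|_\infty)I$. Every bounded set then converges exponentially to zero. From now on let $r>1$.

For either sign write $f=-2\psi_m/\psi$, with $\psi>0$ and $\langle\psi^2\rangle=1$. Then

$$
\psi_\tau=\psi_{mm}+r\psi\ln\psi+[J+J_0(\tau)]\psi,\qquad J=-\tfrac12K_\pm\,\theta\star f_\mp ,
$$

where $J_0$ maintains the normalization. Since $\langle\psi\psi_\tau\rangle=0$,

$$
\frac{d}{d\tau}\langle\psi_m^2-r\psi^2\ln\psi\rangle=-2\langle\psi_\tau^2\rangle+2\langle J\psi\psi_\tau\rangle\le-\langle\psi_\tau^2\rangle+\|J\|_\infty^2 . \tag{4.1}
$$

The last term decays exponentially, so the functional converges. On the limit set of an orbit the functional is constant and $\theta=W=0$. By (4.1), the limit set consists of steady states.

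A steady profile satisfies $f''=f(f'-r)$. The function $1-f'/r$ has unit mean and solves a homogeneous first order equation, so it is positive. Writing it as $e^z$ gives $f=z'$ and (2.8). All orbits of (2.8) are periodic. Take $z(0)=z_0<0$ and $z'(0)=0$, and let $\ell(z_0)$ be the half period. Then $z$ is even and $f>0$ on $(0,\ell)$.

The linear stability problem is $\zeta''-(f\zeta)'+r\zeta=\lambda\zeta$. With $\zeta=e^z\varphi$ it takes the Sturm-Liouville form

$$
(e^z\varphi')'+(r-\lambda)e^z\varphi=0 . \tag{4.2}
$$

For $\varphi_0=fe^{-2z/3}$, use of $f''=f(f'-r)$ gives the identity

$$
(e^z\varphi_0')'+\big(r+\tfrac29f^2\big)e^z\varphi_0=0 .
$$

Let $\varphi>0$ be the principal Dirichlet eigenfunction of (4.2) on $(0,\ell)$. Multiply (4.2) by $\varphi_0$ and the identity by $\varphi$, subtract, and integrate. The largest Dirichlet eigenvalue is then

$$
\lambda=-\frac29\,\frac{\int_0^\ell f^2e^z\varphi\varphi_0\,dm}{\int_0^\ell e^z\varphi\varphi_0\,dm}<0 . \tag{4.3}
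$$

This also determines the steady states. The function $\zeta=\partial f/\partial z_0$ is a nonzero solution with $\lambda=0$, and it satisfies $\zeta(0)=0$ and $\zeta(\ell)=-f'(\ell)\,d\ell/dz_0$. By (4.3), $d\ell/dz_0$ never vanishes. Moreover $\ell\to\pi/\sqrt r$ as $z_0\to0$, and $\ell\ge(2|z_0|/r)^{1/2}$ because $z''<r$. Up to translation, the steady profiles are therefore $f=0$ and one profile $F_n$ of minimal period $2\pi/n$ for each integer $1\le n<\sqrt r$. In particular $F=F_1$.

Only $F$ is stable. Its odd perturbations decay by (4.3). Even perturbations of $F_n$ obey Neumann conditions on $(0,\pi)$, and zero mean excludes the first eigenfunction, $\varphi={\rm const}$. The translation mode $\varphi=e^{-z}F_n'=r(e^{-z}-1)$ has $\lambda=0$ and exactly $n$ zeros in $(0,\pi)$. By Sturm's oscillation theorem, zero is a simple eigenvalue and the largest one for $n=1$, while for $n\ge2$ there is a positive eigenvalue. The profile $f=0$ has the eigenvalue $r-1>0$.

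The steady states of $S_0$ thus form finitely many families, each generated by $\mathcal T_s\mathcal A(t)$. Let $\bar q$ be the state with $f_+=f_-=F$ and $\theta=W=0$, and let $\mathcal K$ be its family. The linearization is block triangular. At $\bar q$ it has a semisimple double zero eigenvalue, with eigenvectors

$$
e_1=A\bar q_m,\qquad e_2=\bar q_m,\qquad \mathcal Je_1=e_1,\qquad \mathcal Je_2=-e_2 . \tag{4.4}
$$

The rest of its spectrum lies strictly in the left half plane. Every other family, including the single travelling waves $(f_+,f_-)=(F,0)$ and $(0,F)$, has a positive eigenvalue.

Let $\mathcal O$ be the set of initial data attracted to $\mathcal K$ under $S_0$. It is open, because $\mathcal K$ attracts a neighborhood of itself; the contraction argument of section V shows this at $\varepsilon=0$ as well.

Consider data containing only $l=\pm1$. Then $\theta\star f_\pm=0$ at all times. After translation, each $f_\pm$ starts as $s_0\sin m$ with $s_0>0$ and remains odd. For $0<s\le\min(s_0,r-1)$, the function $s\sin m$ is a subsolution on $(0,\pi)$, since $s\sin m\,(r-1-s\cos m)\ge0$. Any limit profile is therefore positive on $(0,\pi)$ and must be $F$. These data belong to $\mathcal O$, and we also obtain

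$$
F(m)\ge(r-1)\sin m,\qquad 0\le m\le\pi . \tag{4.5}
$$

It remains to show that $\mathcal O$ is dense. Limit sets are connected, so each orbit approaches a single family. Let $\mathcal K'\ne\mathcal K$ be one of them. At its points $H$ splits continuously into a nonzero unstable subspace and a center-stable subspace, and the latter contains the tangent space of $\mathcal K'$. Choose $\Phi=S_0(\tau_1)$ with $\tau_1$ so large that the least expansion on the first subspace exceeds four times the norm of $D\Phi$ on the second, and also exceeds four. Call a nonzero vector *steep* if its unstable part is at least as large as its other part.

Take $\delta_2\ll\delta_1\ll1$. Suppose two $\Phi$-orbits remain within $\delta_2$ of $\mathcal K'$, and that their initial difference is steep and smaller than $\delta_1$. As long as it is smaller than $\delta_1$, the difference remains steep and its unstable part at least doubles at each step. It eventually becomes a steep vector of size between $\delta_1$ and $C\delta_1$. But it lies within $2\delta_2$ of a chord of $\mathcal K'$, so its unstable part is $O(\delta_1^2+\delta_2)$. This is a contradiction. Hence the closed set $\mathcal Z$ of points whose orbits stay within $\delta_2$ of $\mathcal K'$ contains no two nearby points with a steep difference.

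Next, $D\Phi^j$ has dense range. This follows from backward uniqueness for the adjoint equation [15]: a solution satisfying $\|\zeta_\tau-B_0\zeta_{mm}\|_{L^2}\le C\|\zeta\|_{H^1}$, with $B_0$ a constant positive diagonal matrix, vanishes identically if it vanishes at the final time. The hypothesis holds because the lower order terms of the linearized equations are bounded from $L^2$ to $H^{-1}$.

An interior point of $\Phi^{-j}\mathcal Z$ could therefore be displaced so as to produce a forbidden steep pair in $\mathcal Z$. So these closed sets are nowhere dense. They cover all data attracted to $\mathcal K'$, and Baire's theorem shows that $\mathcal O$ is dense.

In summary, for $r>1$ the two sound waves generically saturate at the same profile $F$, and the other modes decay.

## V. Standing Wave

Let $S_\varepsilon(\tau)$ be the solution map of (2.6). The first step is to prove that

$$
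S_\varepsilon(\tau)-\mathcal A(\tau/\varepsilon)S_0(\tau)\longrightarrow0\quad\text{in }C^1, \tag{5.1}
$$

uniformly on bounded sets of $H$ and for $\tau$ in compact subsets of $(0,\infty)$. Convergence of the derivatives in operator norm is what allows conclusions for infinite times.

Put $\mathcal L=\varepsilon^{-1}A\partial_m+B\partial_m^2$. Consider $q_\tau=\mathcal Lq+j$, where $j$ has zero mean and no $V$ component. The term containing $A$ is antisymmetric, so the energy identity gives, uniformly in $\varepsilon$,

$$
\sup_{[0,\delta]}\|q\|^2+\int_0^\delta\|\tilde q\|_{H^2}^2\,d\tau\le C\|q(0)\|^2+C\int_0^\delta\|j\|_{L^2}^2\,d\tau . \tag{5.2}
$$

Use the left side to define a norm on solutions, and the last integral to define a norm on sources. The map $M+N$ is smooth from $H$ to $L^2$, so as a map from solutions to sources it is $O(\delta^{1/2})$ on bounded sets, together with its derivatives. By the structure noted after (2.7) and $\|\tilde q_m\|_\infty\le C\|\tilde q\|_{H^2}$, the map $\varepsilon\mathcal R_\varepsilon$ and its first two derivatives are $O(\varepsilon)$.

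The contraction principle then gives a unique solution on an interval $[0,\delta]$ that depends only on a bound for $\|q(0)\|$. The solution is a $C^2$ function of its data, with bounds uniform for small $\varepsilon$.

We also need damping of short waves, including the density. It follows from a compensating term as in Ref. [16]. For a Fourier mode of $q_\tau=\mathcal Lq$, put $d_l=l^2/(1+\varepsilon^2l^2)$ and $\mathcal I={\rm Im}(V^\dagger U)$, where the dagger denotes conjugation. Then

$$
\frac{d}{d\tau}\,q^\dagger\Sigma q=-2l^2(\mu|U|^2+\kappa|\Theta|^2+|W|^2),
$$

$$
\frac{d}{d\tau}\,\frac{\varepsilon l\,\mathcal I}{1+\varepsilon^2l^2}=d_l\big[\gamma^{-1}|V|^2-|U|^2-p_T\,{\rm Re}(V^\dagger\Theta)-\mu\varepsilon l\,\mathcal I\big].
$$

Subtract a small fixed multiple of the second quantity from the first. The result is equivalent to $|q|^2$. Young's inequality, with $d_l\le l^2$ and $\varepsilon^2l^2d_l\le l^2$, shows that it decays at a rate proportional to $d_l$. Thus on the mode $l$,

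$$
|e^{\tau\mathcal L}|\le Ce^{-d_l\tau/C}. \tag{5.3}
$$

Now take sequences $\varepsilon_n\to0$, $\tau_n\to\tau'\in(0,\delta]$, and $q_n\to q_0$ weakly in $H$. The filtered solutions $\mathcal A(-\tau/\varepsilon_n)S_{\varepsilon_n}(\tau)q_n$ are bounded in $H$, and by (5.2) their time derivatives are bounded in $L^2(0,\delta;L^2)$. A subsequence converges in $L^2$, uniformly in $\tau$.

In the equation for any one Fourier coefficient, the tail of the convolution sum is uniformly small by the $H^1$ bound. Each of the remaining terms carries a factor $e^{ij\tau/\varepsilon_n}$ with integer $j$. By the Riemann-Lebesgue lemma only the terms with $j=0$ survive. The limit therefore solves (3.2) and equals $S_0(\tau)q_0$.

To obtain convergence in $H$, apply (5.2) on a final interval of length $\delta'<\tau'$:

$$
S_\varepsilon(\tau_n)q_n=e^{\delta'\mathcal L}S_\varepsilon(\tau_n-\delta')q_n+O(\delta'^{1/2}+\varepsilon).
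$$

By (5.3), the modes $|l|>K$ have norm at most $C(e^{-d_K\delta'/C}+\delta'^{1/2}+\varepsilon)$. Let $n\to\infty$, then $K\to\infty$, then $\delta'\to0$. The filtered solution at $\tau_n$ converges strongly to $S_0(\tau')q_0$.

The variational equation obeys the same estimates. The argument therefore applies to $DS_{\varepsilon_n}(\tau_n)(q_n)\zeta_n$ for any weakly convergent $\zeta_n$. It also applies with $S_0$ in place of the filtered map. Bounded sets are weakly compact, so a failure of (5.1) on $(0,\delta]$ would give a contradiction. Since $S_0$ has bounded orbits and commutes with $\mathcal A$, a finite number of steps extends both existence and (5.1) to any finite time.

Statement (i) follows at once. For $r<1$ and large $\tau_0$, we have $\|DS_0(\tau_0)(0)\|\le1/4$. By (5.1), $S_\varepsilon(\tau_0)$ contracts a fixed small ball about its fixed point $0$, and any given bounded set enters this ball.

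For $r>1$, take $\tau/\varepsilon$ to be a multiple of $2\pi$ with $\tau\to1$. Then $DS_\varepsilon(\tau)(0)$ converges in norm to a compact operator with an eigenvalue greater than one. A fixed point of a $C^2$ map is unstable when the derivative has spectral radius greater than one [17]. This proves the instability in (ii).

We now construct the wave. Let $\Pi_0$ be the spectral projection on the span of $e_1,e_2$, and put $\Pi_1=1-\Pi_0$. Both commute with $\mathcal J$. Use the equivalent norm $\max(\|\Pi_0q\|,\|\Pi_1q\|)$, and fix $\tau_0$ with $\|DS_0(\tau_0)(\bar q)-\Pi_0\|\le1/8$. Define

$$
\Psi_\vartheta=S_\varepsilon\big(\varepsilon(2\pi n_\varepsilon+\vartheta)\big),\qquad n_\varepsilon=\lfloor\tau_0/2\pi\varepsilon\rfloor .
$$

By (5.1), $\Psi_\vartheta\to\mathcal A(\vartheta)S_0(\tau_0)$ in $C^1$. The operator $DS_0(\tau_0)(\bar q)$ is compact and $\mathcal A$ is strongly continuous. Hence there are $\varrho,\vartheta_0>0$ such that, for small $\varepsilon$,

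$$
\|D\Psi_\vartheta(q)-\Pi_0\|\le\tfrac14\qquad\text{for }\|q-\bar q\|\le\varrho,\ |\vartheta|\le\vartheta_0 . \tag{5.4}
$$

Reducing $\vartheta_0$, we also have $\|\Psi_\vartheta(\bar q)-\bar q\|\le\varrho/2$. For each $e$ in the range of $\Pi_0$ with $\|e\|\le\varrho$, the equation

$$
d=\Pi_1[\Psi_\vartheta(\bar q+e+d)-\bar q] \tag{5.5}
$$

is then a contraction on $\|d\|\le\varrho$. Its unique solution $d_\vartheta(e)$ is continuous in $\vartheta$ and has Lipschitz constant at most $1/4$ in $e$. In particular, *two fixed points of $\Psi_\vartheta$ in the ball that have the same $\Pi_0$ component coincide.*

By uniqueness, $d_\vartheta(0)$ is invariant under $\mathcal J$. It follows from (4.4) that

$$
\Pi_0[\Psi_\vartheta(\bar q+d_\vartheta(0))-\bar q]=j_\varepsilon(\vartheta)\,e_1
$$

for a continuous scalar function $j_\varepsilon$, which converges uniformly as $\varepsilon\to0$. Since $\bar q$ is smooth, $\mathcal A(\vartheta)\bar q=\bar q+\vartheta e_1+O(\vartheta^2)$. In the limit we therefore have $d_\vartheta(0)=O(\vartheta^2)$ and $j_0(\vartheta)=\vartheta+O(\vartheta^2)$.

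Consequently $j_\varepsilon$ has a zero $\vartheta_\varepsilon\to0$, and $\Psi=\Psi_{\vartheta_\varepsilon}$ has a $\mathcal J$-invariant fixed point that tends to $\bar q$. Let $q^\varepsilon(t)$ be the periodic solution starting there, written as a function of the fast time. Applying (5.1) at the time $t+2\pi n_\varepsilon+\vartheta_\varepsilon$ gives

$$
q^\varepsilon(t)=\mathcal A(t)\bar q+o(1)\qquad\text{uniformly for }|t|\le\pi n_\varepsilon . \tag{5.6}
$$

This orbit in fact closes after one acoustic period. The points $\mathcal T_\pi q^\varepsilon(t)$ are $\mathcal J$-invariant fixed points of $\Psi$. They equal $\mathcal A(t-\pi)\bar q+o(1)$, because $\mathcal T_\pi\mathcal A(\pi)\bar q=\bar q$. Their $e_1$ component relative to $\bar q$ therefore vanishes at some $t_\varepsilon=\pi+o(1)$. By the uniqueness property, $\mathcal T_\pi q^\varepsilon(t_\varepsilon)=q^\varepsilon(0)$, so that

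$$
q^\varepsilon(t+t_\varepsilon)=\mathcal T_\pi q^\varepsilon(t). \tag{5.7}
$$

The period is $2t_\varepsilon$. Equations (5.6) and (5.7) give $\mathcal A(j(t_\varepsilon-\pi))\bar q=\bar q+o(1)$, uniformly for $0\le j\le n_\varepsilon/2$. Successive phases differ by $o(1)$, so this forces $n_\varepsilon(t_\varepsilon-\pi)\to0$. Hence $t_\varepsilon=\pi+o(\varepsilon)$.

Equations (3.1) and (5.6), together with $\delta U_x=w-a\xi$ and $m=ky+O(\varepsilon)$, give (2.9). The displacement $\xi$ is odd in $m$ and also obeys (5.7), which gives (2.10). This proves (ii).

For stability, observe that all the points $\mathcal T_sq^\varepsilon(t)$ are fixed points of $\Psi$. The map $(t,s)\mapsto\Pi_0[\mathcal T_sq^\varepsilon(t)-\bar q]$ is continuous. It converges uniformly to a smooth map whose partial derivatives at the origin are $e_1$ and $e_2$. By Brouwer's theorem its image contains a disk $\|e\|\le\varrho_1$, with $\varrho_1$ independent of $\varepsilon$. For $e$ in this disk, uniqueness in (5.5) shows that $\bar q+e+d(e)$ is a translate of $q^\varepsilon$, and hence a fixed point.

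Write a nearby state as $\bar q+e+d(e)+d'$, with $d'$ in the range of $\Pi_1$. By (5.4), its image under $\Psi$ is within $\|d'\|/4$ of that fixed point. The new coordinates therefore satisfy

$$
\|e_{\rm new}-e\|\le\tfrac14\|d'\|,\qquad \|d'_{\rm new}\|\le\big(\tfrac14+\tfrac1{16}\big)\|d'\| . \tag{5.8}
$$

If $e$ and $d'$ are small initially, the iterates remain over the disk and converge geometrically to a translate of $q^\varepsilon$. Data near any other point of the wave are reduced to this case by a translation and an evolution over at most one period. The uniform Lipschitz bound on $S_\varepsilon(\tau)$ covers the intermediate times. This proves (iii).

Finally, let $q_0\in\mathcal O$. For some $\tau$, the map $S_0(\tau)$ takes a neighborhood of $q_0$ to within $\delta_0/2$ of $\mathcal K$. The set $\mathcal K$ is invariant under $\mathcal A$, and each of its points is within $o(1)$ of a translate of $q^\varepsilon$. Hence (5.1) and (iii) imply (iv).

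## VI. Discussion

At weak shear the long wavelength instability ends in a definite state. Each sound wave steepens until dissipation balances its gain from viscous heating. Their mutual coupling disappears with $\theta$, so both reach the same amplitude and form a standing wave.

Near threshold, expansion of (2.8) gives $F\simeq\sqrt{12(r-1)}\,\sin m$. For large $r$, (4.5) and $\langle e^z\rangle=1$ force $e^z\to0$ on $|m|<\pi$, so that $F/r\to m$. Each wave is then a sawtooth with velocity amplitude $\Gamma\chi\eta a^2L/(4|\beta|\rho c^2)$.

The theorem accounts for the regularities reported in Ref. [4].

- The two invariance relations inferred there from the data are (2.10). They imply velocity nodes at $y=0,\pm L/2$. They also imply that the scalar fields at $y=-L/4$ have half the period of the velocity.
- By (2.9), density and temperature oscillate in phase when $\Gamma>0$.
- At $y=-L/4$ and $\omega t=\pm\pi/2$, both arguments of $F$ are multiples of $\pi$. Thus $\delta U_y$, $\delta\rho$, and $\delta T$ vanish together to leading order, at the extrema of $\delta U_x$.
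- Take $a,\beta>0$ and $0<ky<\pi$. Then (2.9) gives $\delta U_y>0$ at $t=0$, $\delta U_x<0$ for $0<\omega t<\pi$, and $\delta U_y<0$ at $\omega t=\pi$. The vector $\delta\mathbf U$ rotates counterclockwise, as observed.

For the kinetic model and units of Ref. [4], $c^2=5/6$, $D=\eta/\rho=1/2$, and $\chi=1$. Thus $k_c=\sqrt{2/5}\,a$, which is $0.32$ at $a=0.5$, compared with the value of about $0.3$ quoted there. That simulation has $r=10$, and (4.5) predicts wave amplitudes above $c/3$. It is therefore outside the range where the corrections to (2.9) can be expected to be small. Its period is about 54, whereas $L/c\simeq69$.

The proof concerns the Navier-Stokes equations, planar perturbations of size $O(\varepsilon)$, and sufficiently small $\varepsilon$. It gives no numerical bound on $\varepsilon$. The corresponding theorem for a kinetic equation at finite shear rate remains open, as does the stability of the wave to perturbations depending on $x$ and $z$.

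## Appendix: Role of the Thermostat

The choice $g=T$ has the same linearization at nonzero wavevector as the global thermostats of Ref. [4]. The choice $g=\eta v$ reproduces that of their local thermostat and gives $\chi=2$. For their kinetic model this yields $k_c=2a/\sqrt5$, in agreement with the small shear limit of Ref. [3].

Molecular dynamics commonly uses a drag $-\lambda(\mathbf v-ay\hat{\mathbf x})$ per unit mass, defined relative to the imposed profile. Evans and Morriss [18] pointed out that such a "profile biased" thermostat favors the assumed flow. Its effect on the instability can now be calculated.

Equation (2.2) is unchanged, with $g=T$, but the momentum equations acquire the term $-\lambda\,\delta\mathbf U$. For particles of mass $m_0$ in $d$ dimensions, put

$$
\varpi=\frac{m_0c^2}{d\,k_BT_s}.
$$

The scaled drag rate is $\lambda/kc=\varepsilon\varpi[\alpha^2+O(\varepsilon)]$. The conditions $\langle u\rangle=\langle w\rangle=0$ are preserved, and we impose them initially. The operator $M$ gains the term

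$$
-\varpi\alpha^2\,(0,\;U,\;0,\;W-\alpha\,\partial_m^{-1}V), \tag{A1}
$$

and the correction to $\lambda$ enters the remainder. The mapping properties and symmetries used above are unaffected. After averaging, (3.3) holds with

$$
r=\frac{(\Gamma\chi-\varpi)\,\eta\,a^2}{2\rho c^2Dk^2}. \tag{A2}
$$

The equation for $W$ in (3.4) gains $-\varpi\alpha^2(W-\alpha v_*\partial_m^{-1}\theta)$. The trace in (3.5) decreases by $\varpi\alpha^2$. With $g_*=1$ and $h_*=\eta_*-v_*$, the determinant becomes

$$
C_p^{-1}\big[\kappa l^4+\alpha^2l^2(1+h_*+\varpi\kappa)+\varpi\alpha^4(1-\eta_*-v_*)\big].
$$

Both have the required signs if $|\eta_*|+|v_*|\le1$. Under this condition and $\beta\ne0$, the theorem holds with $r$ given by (A2). In particular, if

$$
\Gamma\chi\le\varpi,\qquad |\eta_*|+|v_*|\le1, \tag{A3}
$$

then statement (i) applies for *every* $\alpha$. Uniform shear flow is then nonlinearly stable at weak shear for any fixed value of $a/k$.

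The stability matrix of Ref. [7] contains no drag term, and its authors suspected that the thermostat had been treated inadequately. Their soft disk equation of state, at unit density and energy, gives $c^2\simeq20.7$, $T\simeq0.69$, $\Gamma\simeq2.5$, and $v_*\simeq0.18$. Hence $\varpi\simeq15$. Since $\chi=1-\Gamma+(\partial\ln\eta/\partial\ln\rho)_{\rm ad}$, conditions (A3) hold if this derivative is below about 7 and $|\eta_*|$ is below about 0.8. Any local law $\eta\propto T^{1/2}\rho^j$ with $0\le j\le5$ meets both requirements.

For such a fluid the omitted drag exceeds the acoustic gain. This offers an explanation of the stability seen in those simulations. It is not a proof for the particle system, which is run at finite shear rate and admits nonplanar perturbations.

## References

1. A. W. Lees and S. F. Edwards, J. Phys. C **5**, 1921 (1972).
2. M. Lee, J. W. Dufty, J. M. Montanero, A. Santos, and J. F. Lutsko, Phys. Rev. Lett. **76**, 2702 (1996).
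3. M. Lee and J. W. Dufty, Phys. Rev. E **56**, 1733 (1997).
4. J. M. Montanero, A. Santos, M. Lee, J. W. Dufty, and J. F. Lutsko, Phys. Rev. E **57**, 546 (1998); cond-mat/9705168.
5. V. Garzó, Phys. Rev. E **73**, 021304 (2006).
6. R. Duan and S. Liu, arXiv:2008.02551; R. Duan, S. Liu, and S. Shen, arXiv:2509.13921.
7. Wm. G. Hoover and C. G. Hoover, arXiv:1203.1374.
8. G. B. Field, Astrophys. J. **142**, 531 (1965).
9. E. Ott, W. M. Manheimer, D. L. Book, and J. P. Boris, Phys. Fluids **16**, 855 (1973).
10. A. Majda and R. Rosales, Stud. Appl. Math. **71**, 149 (1984).
11. S. Schochet, J. Differential Equations **114**, 476 (1994).
12. N. Jiang and C. D. Levermore, arXiv:0904.3572.
13. J. M. Burgers, Adv. Appl. Mech. **1**, 171 (1948); J. Goodman, Commun. Pure Appl. Math. **47**, 293 (1994).
14. C. Chicone, J. Differential Equations **69**, 310 (1987).
15. J.-L. Lions and B. Malgrange, Math. Scand. **8**, 277 (1960); R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics* (Springer, New York, 1997), Sec. III.6.
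16. Y. Shizuta and S. Kawashima, Hokkaido Math. J. **14**, 249 (1985).
17. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981), Theorem 5.1.5.
18. D. J. Evans and G. P. Morriss, Phys. Rev. Lett. **56**, 2172 (1986).
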